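\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{Span}

\title{\textbf{A Short Proof of the Classification of M\"obius Homogeneous Wintgen Ideal Submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

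\begin{document}
\maketitle

\begin{abstract}
Wintgen ideal submanifolds are those for which the DDVV inequality is everywhere an equality. We give a short, self-contained proof of the classification of the M\"obius homogeneous ones, in dimension $m\ge3$ and any codimension. Apart from round spheres, they are cones over Veronese surfaces, over flat minimal surfaces, or over $SU(2)$-orbits of real parts of highest weight vectors. The last class contains the Hopf lifts of the Veronese curves, and also a family missing from the 2014 statement of Li, Ma, Wang and Xie. The proof uses two facts of Lorentzian linear algebra and no induction along the normal bundle.
\end{abstract}

\section{Introduction}

A sharp curvature inequality singles out the submanifolds on which it is an equality, and the first of these to understand are the homogeneous ones. The inequality considered here is the DDVV inequality, which bounds the sum of the normalized scalar and normal scalar curvatures of a submanifold in a space form of curvature $c$ by $c+|H|^2$. It was conjectured in \cite{DDVV} and proved in \cite{GT,Lu}. We take the description of the equality case in \cite{GT} as our definition.

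\begin{Definition}
Let $f:M^m\to\R^{m+p}$ (or $\Sp^{m+p}$) be an immersion, and let $II^\circ=II-H\,I$ be its trace-free second fundamental form. It is \emph{Wintgen ideal} if at each point either $II^\circ=0$, or
\begin{equation}\label{wintgen}
II^\circ=\mu_0\left(2\theta_1\theta_2\,n_1+(\theta_1^2-\theta_2^2)\,n_2\right),\qquad \mu_0>0,
\end{equation}
for some orthonormal coframe $\theta_1,\dots,\theta_m$ and orthonormal normal vectors $n_1,n_2$.
\end{Definition}

This condition is conformally invariant \cite{DT}. A connected submanifold is \emph{M\"obius homogeneous} if the M\"obius transformations preserving it act transitively on $M$. We use only the local form of this hypothesis: the germs of the submanifold at any two points of $M$ are M\"obius equivalent.

Here are the examples. We write $\Hk$ for the real harmonic homogeneous polynomials of degree $k$ on $\R^3$, with an $SO(3)$-invariant inner product.

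\begin{Example}\label{exV}
For $k\ge2$, the \emph{Veronese surface} in $\Sp^{2k}\subset\Hk$ is the $SO(3)$-orbit of a unit vector of weight zero.
\end{Example}

\begin{Example}\label{exC}
A Wintgen ideal \emph{Clifford-type surface} in $\Sp^{2k+1}\subset\CC^{k+1}$ is a flat minimal surface
\[
(x,y)\mapsto\left(r_je^{i(x\cos\vartheta_j+y\sin\vartheta_j)}\right)_{j=0}^{k},
\]
where $r_j>0$, the $\vartheta_j$ are distinct modulo $\pi$, and
\begin{equation}\label{clifford}
\sum r_j^2=1,\qquad \sum r_j^2e^{2i\vartheta_j}=\sum r_j^2e^{4i\vartheta_j}=0.
\end{equation}
\end{Example}

\begin{Example}\label{exH}
For $k\ge2$, the \emph{Hopf lift} to $\Sp^{2k+1}$ of the Veronese curve $\CC P^1\to\CC P^k$ is the $SU(2)$-orbit of a unit highest weight vector in the irreducible representation $\CC^{k+1}$.
\end{Example}

\begin{Example}\label{exM}
Let $h',h''\in\Hk$ be the real and imaginary parts of $(x+iy)^k$, scaled to unit length. For $k\ge3$ and $0\le t<\pi/4$, let $M_{k,t}$ be the $SO(3)$-orbit of
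\[
(\cos t\;h',\ \sin t\;h'')\in\Sp^{4k+1}\subset\Hk\oplus\Hk .
\]
It has dimension three, and for $t=0$ it lies in $\Sp^{2k}$.
\end{Example}

\begin{Example}\label{exCone}
For $r<m$, the $m$-dimensional \emph{cone} over $u:M^r\to\Sp^{r+p}$ is
\[
\R^+\times\R^{m-r-1}\times M^r\to\R^{m+p},\qquad (s,y,x)\mapsto(y,s\,u(x)).
\]
For $r=m$ the cone means $u$ itself, projected stereographically. We allow $u$ to lie in a great subsphere.
\end{Example}

\begin{Theorem}\label{main}
A M\"obius homogeneous Wintgen ideal submanifold $f:M^m\to\R^{m+p}$ with $m\ge3$ is locally M\"obius equivalent to one of the following:
\begin{itemize}
\item[(i)] a cone over a Veronese surface;
\item[(ii)] a cone over a Clifford-type surface satisfying \eqref{clifford};
\item[(iii)] a cone over the Hopf lift of a Veronese curve;
\item[(iv)] an affine subspace;
\item[(v)] a cone over $M_{k,t}$, where $k\ge3$ and $0\le t<\pi/4$.
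\end{itemize}
\end{Theorem}

The main theorem of Li, Ma, Wang and Xie \cite[Theorem 1.6]{LMWX} has the same hypotheses and lists only (i)--(iv). \emph{In that form it is false.} Proposition~\ref{examples} shows that every member of (v) satisfies the hypotheses and is inequivalent to all the other entries. The smallest counterexample is $M_{3,0}\subset\Sp^6$, an orbit familiar from the geometry of the nearly K\"ahler six-sphere \cite{Mashimo}. The family is lost in \cite[Proposition 6.2]{LMWX}, whose normal form would force the substantial codimension of this orbit to be even.

In the later article \cite{XLMW}, the same authors construct further examples from real representations of $SU(2)$ and give a classification that includes them. The enlargement of the list should be credited to that article, and we claim only the proof as new. We have seen only the abstract of \cite{XLMW}, and have not compared the two lists term by term.

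The argument in \cite{LMWX} shows that the M\"obius form vanishes, normalizes the whole normal connection in three separate inductions, and then quotes the classification of surfaces with vanishing M\"obius form and Calabi's rigidity theorem. The argument in \cite{XLMW} constructs a frame sequence related to the harmonic sequences of Riemann surfaces. The proof below needs the derivatives of just four consecutive frame vectors, whatever the codimension, and quotes no classification of submanifolds. Besides textbook Lie theory, it rests on two observations.
\begin{itemize}
\item A nilpotent infinitesimal Lorentz transformation maps a hyperplane into a null line. As a result, the symmetry algebra acts on our frame either commutatively or through $\mathfrak{su}(2)$ and scalars.
\item A quadratic form vanishing on an open piece of a light cone of dimension at least two is a multiple of the metric. Taking the trace of one such identity gives the cone structure.
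\end{itemize}

Two ingredients come from earlier work. Equations \eqref{dxi} and \eqref{deta} are versions of formulas of Ma and Xie \cite{MX}, which we derive directly. The structure of subgroups of the Lorentz group was used, in a different way, to classify M\"obius homogeneous hypersurfaces in \cite{LMWW}. For the case $m=2$, which the theorem does not cover, see \cite{WX}.

Section~2 describes homogeneous submanifolds in the light cone model, and Section~3 derives the structure equations. Section~4 treats cones and shows that (v) cannot be omitted. The two observations are applied in Sections~5 and~6. Section~7 identifies the resulting orbits.

\section{Homogeneous submanifolds in M\"obius geometry}

Let $\LL=\R^{m+p+2}_1$, with $\la v,w\ra=-v_0w_0+\sum_{j\ge1}v_jw_j$. We extend this product complex bilinearly to $\LL_\CC$; the words \emph{orthogonal} and \emph{isotropic} refer to this extension. A point $x\in\R^{m+p}$ corresponds to the null line through
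\[
\hat x=\left(\tfrac{1+|x|^2}{2},\tfrac{1-|x|^2}{2},x\right),
\]
and the M\"obius group is the group $O^+(\LL)$ of Lorentz transformations preserving the time orientation.

The following fact is classical (see \cite{Jensen}), and is often taken as the definition of homogeneity.

\begin{Lemma}
Near any point $x_0$, a M\"obius homogeneous submanifold is an open part of an orbit of a connected Lie subgroup $G\subset O^+(\LL)$, not necessarily closed.
\end{Lemma}
\begin{proof}
Restrict $f$ to a neighborhood $O$ of $x_0$ on which it is an embedding. Put $f_0=f$ and $f_{j+1}(x)=df_j(T_xM)$. These are maps into iterated Grassmann bundles over the sphere. Each $f_j(O)$ lies in a single orbit of the M\"obius group, so
\[
\Gamma_j=\{g\in O^+(\LL): gf_j(x_0)\in f_j(O)\}
\]
is a submanifold fibered over $O$. Since $\Gamma_{j+1}\subset\Gamma_j$, there is a $j$ for which $\Gamma_{j+1}$ is open in $\Gamma_j$. An element $g\in\Gamma_{j+1}$ carries the tangent space of $f_j(O)$ at $f_j(x_0)$ to its tangent space at $gf_j(x_0)$, so $T_g\Gamma_j=g\,T_e\Gamma_j$. Thus $\Gamma_{j+1}$ and its left translates are integral manifolds of a left invariant distribution. Hence $T_e\Gamma_j$ is a Lie subalgebra, and its connected group is the required $G$.
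\end{proof}

For $x\in M$, let $N_x$ consist of the $\nu\in\LL$ such that the function $\la\hat f,\nu\ra$ vanishes at $x$ together with its differential and has trace-free Hessian there. This is the space of mean curvature spheres \cite{Wang}. It is unchanged when $\hat f$ is multiplied by a positive function, so it is M\"obius invariant.

Translate so that $f(x_0)=0$, and put $Y=\hat 0$ and $N=N_{x_0}$. Since $\la\hat f,Y\ra=-|f|^2/2$, the space $N$ consists of the vectors
\[
\nu=(0,0,n)+(H\cdot n)Y,\qquad n\in T_{x_0}^\perp M,
\]
and the Hessian of $\la\hat f,\nu\ra$ at $x_0$ is $II^\circ\cdot n$. We identify $N$ isometrically with the normal space by $\nu\leftrightarrow n$.

Let $\fg$ be the Lie algebra of $G$. Each $X\in\fg$ induces a vector $\dot X\in T_{x_0}M$, and $XY\equiv(0,0,\dot X)$ modulo $Y$. With $T=\R Y+\fg Y$ we have
\begin{equation}\label{second}
T^\perp=N\oplus\R Y,\qquad \la XX'Y,\nu\ra=II^\circ(\dot X,\dot X')\cdot n .
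\end{equation}
For $X=X'$ the second formula follows by differentiating $\la e^{sX}Y,\nu\ra$ twice. The general case follows by polarization, because $[X,X']Y\in T$ makes the left side symmetric.

We regard each $v\in\LL_\CC$ also as the function $g\mapsto gv$ on $G$, so that $dv(X)=Xv$. With this convention all inner products are constant. The forms $\la dv,w\ra$ are left invariant, that is, they are linear forms on $\fg$, and
\begin{equation}\label{MC}
d\la dv,w\ra=-\la dv\wedge dw\ra .
\end{equation}
Recall that $d\theta(X,X')=-\theta([X,X'])$ for every left invariant form $\theta$.

\section{Structure equations of Wintgen ideal orbits}

Let $f$ be as in Theorem~\ref{main}. If one point is umbilic then all are, and we have case (iv). In Sections 3, 5, 6 and 7 we assume that there are no umbilics.

After a dilation, \eqref{wintgen} holds at $x_0$ with $\mu_0=1/\sqrt2$. Let $e_j$ be the basis dual to $\theta_j$, view $\theta_j$ as the form $X\mapsto\theta_j(\dot X)$ on $\fg$, and put
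\[
\omega=\frac{\theta_1+i\theta_2}{\sqrt2},\qquad \xi=\frac{n_2+in_1}{\sqrt2}\in N_\CC .
\]
Then $\la\xi,\xi\ra=0$, $\la\xi,\bar\xi\ra=1$ and $II^\circ=\omega^2\bar\xi+\bar\omega^2\xi$.

\begin{Proposition}
There is $\eta\in T_\CC$ with $\la\eta,\eta\ra=0$, $\la\eta,\bar\eta\ra=1$ and $\la dY,\eta\ra=-\omega$, such that
\begin{equation}\label{dnu}
d\nu\equiv\la\nu,\bar\xi\ra\,\omega\,\eta+\la\nu,\xi\ra\,\bar\omega\,\bar\eta\pmod{N_\CC},\qquad \nu\in N_\CC .
\end{equation}
Let $W$ be the orthogonal complement of $N\oplus\Span\{\re\eta,\im\eta\}$, an $m$-dimensional Lorentz space containing $Y$. Then
\begin{align}
d\xi&=\omega\,\eta+i\alpha\,\xi+\bar\omega\,\zeta,\label{dxi}\\
d\eta&=\omega\,Z+i\beta\,\eta-\bar\omega\,\xi,\label{deta}
\end{align}
where $\alpha,\beta$ are real forms, $\zeta\in N_\CC$ is orthogonal to $\xi$ and $\bar\xi$, and $Z\in W_\CC$ satisfies $\la Y,Z\ra=1$.
\end{Proposition}
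\begin{proof}
Begin with $\eta=-(0,0,e_1+ie_2)/\sqrt2$, for which $\la Y,d\eta\ra=-\la dY,\eta\ra=\omega$. By \eqref{second}, the two sides of \eqref{dnu} have the same inner products with $T$. So \eqref{dnu} holds with an extra term $\sigma_\nu Y$ on the right, where the form $\sigma_\nu$ is linear in $\nu$. Pairing with $\eta$ shows that the $N$-component of $d\eta$ is $-\bar\omega\xi$.

If $\la\nu,\xi\ra=0$, then $\la d\nu,\eta\ra=0$, and \eqref{MC} gives
\begin{equation}\label{codazzi}
\sigma_\nu\wedge\omega=\la d\nu,\xi\ra\wedge\bar\omega .
\end{equation}
For $\nu=\xi$ the right side is zero, so $\sigma_\xi$ is a multiple of $\omega$. By adding a multiple of $Y$ to $\eta$ we arrange $\sigma_\xi=\sigma_{\bar\xi}=0$.

The vector $e=(0,0,e_3)$ satisfies $\la d\nu,e\ra=0$ for all $\nu\in N$, so $de\perp N$. Let $\nu$ be orthogonal to $\xi$ and $\bar\xi$. Then \eqref{MC} gives $\sigma_\nu\wedge\theta_3=0$, while \eqref{codazzi} gives $\sigma_\nu\wedge\omega\wedge\bar\omega=0$. Hence $\sigma_\nu=0$, which proves \eqref{dnu}. Now \eqref{codazzi} says that $\la d\xi,\nu\ra$ is a multiple of $\bar\omega$, which proves \eqref{dxi}.

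For $w\in W$, \eqref{dnu} gives $dw\perp N$. Applying \eqref{MC} to $\la d\xi,w\ra=0$, we get $\omega\wedge\la d\eta,w\ra=0$. So the $W$-component of $d\eta$ has the form $\omega Z$, which proves \eqref{deta}. Finally $\la Y,d\eta\ra=\omega$ gives $\la Y,Z\ra=1$.
\end{proof}

Put
\[
a=\la Z,\bar Z\ra,\qquad q=\la Z,Z\ra,\qquad \gamma=2\beta-\alpha .
\]
Applying \eqref{MC} to $\omega=\la d\xi,\bar\eta\ra$, $i\alpha=\la d\xi,\bar\xi\ra$ and $i\beta=\la d\eta,\bar\eta\ra$ yields
\begin{equation}\label{forms}
\begin{gathered}
d\omega=i(\alpha-\beta)\wedge\omega,\\
i\,d\alpha=(\la\zeta,\bar\zeta\ra-1)\,\omega\wedge\bar\omega,\qquad i\,d\beta=(1-a)\,\omega\wedge\bar\omega .
\end{gathered}
\end{equation}
In particular $\fk=\ker\omega$ is a subalgebra of $\fg$ of codimension two. Define the real number $b$ by $i\,d\gamma=(a-b)\,\omega\wedge\bar\omega$.

\begin{Lemma}
There are vectors $Z_1,Z_2\in\LL_\CC$ and $P\in W_\CC$ such that
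\begin{gather}
dZ=\omega\,Z_1+i\gamma\,Z-a\,\bar\omega\,\eta,\label{dZ}\\
dZ_1=\omega\,Z_2+i(2\gamma-\beta)\,Z_1-b\,\bar\omega\,Z,\label{dZ1}\\
Z_1=P-q\bar\eta,\qquad \la P,Z\ra=\la P,\bar Z\ra=0,\qquad q\gamma=0,\qquad\la Z_1,\bar Z_1\ra=ab.\label{products}
\end{gather}
\end{Lemma}
\begin{proof}
By \eqref{dxi} and \eqref{forms}, the exterior derivative of \eqref{deta} reads
\[
\omega\wedge(dZ-i\gamma Z+a\bar\omega\eta)=0 .
\]
This gives \eqref{dZ}, whose exterior derivative in turn reads
\[
\omega\wedge\bigl(dZ_1-i(2\gamma-\beta)Z_1+b\bar\omega Z\bigr)=0 .
\]
This gives \eqref{dZ1}.

We have $dZ\perp N$, and \eqref{deta} gives $\la dZ,\eta\ra=-q\omega$ and $\la dZ,\bar\eta\ra=-a\bar\omega$. Hence $Z_1=P-q\bar\eta$ with $P\in W_\CC$. Since $q$ and $a$ are constant,
\[
\la P,Z\ra\,\omega+iq\gamma=0,\qquad \re\bigl(\la P,\bar Z\ra\,\omega\bigr)=0 .
\]
As $\gamma$ is real and $\omega$ maps $\fg$ onto $\CC$, it follows that $\la P,Z\ra$, $\la P,\bar Z\ra$ and $q\gamma$ vanish. The last identity in \eqref{products} is the coefficient of $\bar\omega$ in the derivative of $\la Z_1,\bar Z\ra=0$.
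\end{proof}

\section{Wintgen ideal orbits given by cones}

The cone of Example~\ref{exCone} has the lift
\begin{equation}\label{cone}
s^{-1}\hat f=\left(\frac{1+s^2+|y|^2}{2s},\frac{1-s^2-|y|^2}{2s},\frac ys;\ u\right)\in\R^{m-r+1}_1\oplus\R^{r+p+1}.
\end{equation}
The first block parametrizes the unit hyperboloid $\mathbb H^{m-r}$. So in the light cone model the cone is the product $\mathbb H^{m-r}\times u(M^r)$. This also holds for $r=m$, when $\mathbb H^0$ is a point.

The next proposition shows that (v) is necessary. It is not used in the proof of Theorem~\ref{main}.

\begin{Proposition}\label{examples}
For each $m\ge3$, the cones over the $M_{k,t}$ are M\"obius homogeneous and Wintgen ideal. They are not locally M\"obius equivalent to one another, or to any submanifold in (i)--(iv).
\end{Proposition}
\begin{proof}
In both Examples~\ref{exH} and~\ref{exM}, the orbit passes through a point $u=\re v$, where $v$ is a highest weight vector in the complexified ambient space. For the Hopf lift, $v$ is of type $(1,0)$. For $M_{k,t}$, take $v=(\cos t\;h,-i\sin t\;h)$ with $h=h'+ih''$.

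Let $J\in\mathfrak{su}(2)$ generate the maximal torus, and let $F$ be the lowering operator, so that $\bar Fv=0$. The vectors $v,Fv,F^2v$ are nonzero and have distinct weights, so they are orthogonal for the Hermitian product. They also span an isotropic subspace: in the first example they have type $(1,0)$, and in the second their weights $k,k-1,k-2$ are all positive.

The position vector $u$ and the tangent vectors $Ju$, $Fu=\frac12Fv$ and $\bar Fu$ therefore form a basis of $\Span_\CC\{v,\bar v,Fv,\overline{Fv}\}$. This space is $J$-invariant and contains $\bar FFu$. The second fundamental form of the orbit in the sphere is $II(Xu,X'u)=(XX'u)^\perp$, so
\[
II(Ju,\cdot)=0,\qquad II(Fu,\bar Fu)=0,\qquad II(Fu,Fu)=\tfrac12F^2v .
\]
Since $Fu$ and $F^2v$ are isotropic and $Fu\perp Ju$, this is \eqref{wintgen} with $H=0$. For $m>3$ the cone has second fundamental form $s\,II$, so it is Wintgen ideal too. Rotations, dilations and translations in $y$ act transitively on it.

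For a cone \eqref{cone} over a minimal submanifold, $N_x$ is by its definition the normal space of $u$ in the sphere, viewed in $\R^{r+p+1}$. Consider the span of the $N_x$ over an open set. By analyticity it does not depend on the open set. In cases (i), (ii) and (iv) its dimension is at most $p+3$. In cases (iii) and (v) it is all of $\R^{p+4}$, because its complexification is $SU(2)$-invariant and contains $F^2v$, hence also $Fv$ and $v$.

A cone of type (v) can thus be locally equivalent only to one of type (iii) or (v). Such an equivalence preserves the splitting in \eqref{cone}. So the two compact orbits are locally congruent under $O(p+4)$, and by analyticity they are congruent.

Now consider the mean of $u\otimes u$ over the orbit, as a symmetric operator. For $M_{k,t}$, Schur orthogonality and $h'\perp h''$ show that it equals
\[
\frac{1}{2k+1}\left(\cos^2t\;\mathrm{Id}\oplus\sin^2t\;\mathrm{Id}\right)\quad\text{on }\Hk\oplus\Hk .
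\]
Its largest eigenvalue has odd multiplicity $2k+1$, and its spectrum determines $k$ and $t$. For a Hopf lift the operator commutes with the complex structure, so every nonzero eigenvalue has even multiplicity.
\end{proof}

\section{Nilpotent elements and the symmetry algebra}

We return to the notation of Section~3. Since $W$ is Lorentzian, the signs of $\la Z,\bar Z\ra$ and $\la Z_1,\bar Z_1\ra$ are not yet known. They will follow from the structure of $\fg$.

\begin{Lemma}\label{nilpotent}
If $X\in\fg$ is a nilpotent matrix, then $\omega(X)=\alpha(X)=\beta(X)=0$.
\end{Lemma}
\begin{proof}
We may assume $X\ne0$. Choose $\ell\ne0$ in $\ker X\cap X\LL$. It is null, since $\ker X\perp X\LL$. The map induced by $X$ on the Euclidean space $\ell^\perp/\R\ell$ is skew and nilpotent, hence zero. So $X(\ell^\perp)\subset\R\ell$.

Choose $\nu\ne0$ in $\Span\{\re\xi,\im\xi\}\cap\ell^\perp$. Then $X\nu\in\R\ell$. By \eqref{dnu}, $X\nu$ also lies in the spacelike space $W^\perp$, so $X\nu=0$. Its $\eta$-component is $\la\nu,\bar\xi\ra\omega(X)$, whence $\omega(X)=0$. By \eqref{dxi} and \eqref{deta}, $i\alpha(X)$ and $i\beta(X)$ are now eigenvalues of $X$, so they vanish.
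\end{proof}

We use two standard facts about a real Lie algebra $\fg$ of matrices. First, $\fg$ is the sum of a semisimple subalgebra and the radical $\mathfrak r$, and $[\fg,\mathfrak r]$ consists of nilpotent matrices \cite[Ch.~I, \S\S5.3, 6.8]{Bourbaki}. Second, a noncompact simple subalgebra is spanned by nilpotent matrices, since the span of its nilpotent elements is an ideal containing the restricted root vectors. Together they show that
\begin{equation}\label{levi}
[\fg,\fg]\text{ is spanned by nilpotent matrices and compact simple subalgebras.}
\end{equation}

\begin{Proposition}\label{dichotomy}
One of the following holds.
\begin{itemize}
\item[(A)] The forms $\omega,\alpha,\beta$ are closed, and $a=\la Z_1,\bar Z_1\ra=1$.
\item[(B)] There is a subalgebra $\fs\cong\mathfrak{su}(2)$ of $\fg$, with $\fs\cap\fk=\R J$ a line, and a root vector $E\in\fs_\CC$ for $J$, such that
\[
\eta=E\xi,\qquad Z=E\eta,\qquad Z_1=EZ .
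\]
The vector $\xi$ is a weight vector and generates an irreducible complex $\fs$-module $U$.
\end{itemize}
In both cases $a>0$ and $\la Z_1,\bar Z_1\ra\ge0$.
\end{Proposition}
\begin{proof}
Suppose that every compact simple subalgebra lies in $\fk$. By \eqref{forms}, $\alpha$ and $\beta$ vanish on $[\fk,\fk]$, and hence on each such subalgebra. By Lemma~\ref{nilpotent} and \eqref{levi}, the forms $\omega,\alpha,\beta$ vanish on $[\fg,\fg]$, so they are closed. Then $d\beta=0$ gives $a=1$ and $d\gamma=0$ gives $b=1$. By \eqref{products} we have (A).

Otherwise some compact simple $\fs$ has a proper subalgebra $\fs\cap\fk$ of codimension at most two. This subalgebra acts by skew maps on its orthogonal complement for the Killing form. The action is faithful, since its kernel is a proper ideal of $\fs$. Hence $\dim\fs\le3$, so $\fs\cong\mathfrak{su}(2)$ and $\fs\cap\fk$ is a line $\R J$.

On the complementary plane $[J,\fs]$, the form $\omega$ is an isomorphism onto $\CC$, while $\alpha$ and $\beta$ vanish by \eqref{forms}. Extend the forms complex linearly, and choose $E\in[J,\fs]_\CC$ with $\omega(E)=1$ and $\bar\omega(E)=0$. By \eqref{forms}, $\bar\omega([J,E])=0$, so $E$ is a root vector. Equations \eqref{dxi}, \eqref{deta} and \eqref{dZ} give the three formulas in (B), as well as
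\[
J\xi=i\alpha(J)\xi,\qquad \bar EE\xi=-\xi .
\]
Thus $\xi$ is a weight vector and an eigenvector of the Casimir operator. It therefore lies in one isotypic component, where any weight vector generates an irreducible module.

Finally, the compact group generated by $\fs$ fixes a timelike vector, obtained by averaging. Both $Z=E\eta$ and $Z_1=EZ$ are orthogonal to that vector, and $Z\ne0$. This gives the two inequalities.
\end{proof}

\section{The reduction to dimension two or three}

Next we use the symmetries in $\fk$.

\begin{Proposition}\label{closing}
One of the following holds:
\begin{itemize}
\item[(1)] $Z$ is real, $\gamma=0$ and $Z_1=-a\bar\eta$;
\item[(2)] $Z$ is isotropic and $Z_1=0$.
\end{itemize}
\end{Proposition}
\begin{proof}
If $Z$ is real, then $q=a>0$, so $\gamma=0$ by \eqref{products}. Since $dZ$ is real, \eqref{dZ} gives (1).

Suppose that $Z$ is not real. Then $Z$ and $\bar Z$ are linearly independent, because $\la Y,Z\ra=\la Y,\bar Z\ra=1$. Put $c=|\la Y,Z_1\ra|^2$ and consider the quadratic form
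\[
Q(w)=|\la w,Z_1\ra|^2-c\,|\la w,Z\ra|^2,\qquad w\in W .
\]
Let $K\subset G$ be the connected subgroup with Lie algebra $\fk$. By \eqref{dnu}, \eqref{deta}, \eqref{dZ} and \eqref{dZ1}, it preserves $N$ and multiplies each of $\eta,Z,Z_1$ by scalars of modulus one. So it preserves $W$ and $Q$. As $Q(Y)=0$, the form $Q$ vanishes on $\R^+KY$. This orbit is open in the light cone of $W$, since its tangent space at $Y$ is
\[
\R Y+\fk Y=\{v\in T:\la v,\eta\ra=0\}=W\cap Y^\perp .
\]

Because $\dim W=m\ge3$, the future light cone of $W$ is connected, and $Q$ vanishes on all of it by analyticity. Hence $Q(w)=\lambda\la w,w\ra$ for some $\lambda\in\R$. (Evaluate $Q$ at $w_0\pm w$, with $w_0$ a fixed unit timelike vector and $w\perp w_0$ of unit length.) On $W$ we may replace $Z_1$ by $P$, so polarization gives
\begin{equation}\label{polar}
\la w,P\ra\bar P+\la w,\bar P\ra P-c\left(\la w,Z\ra\bar Z+\la w,\bar Z\ra Z\right)=2\lambda w,\qquad w\in W_\CC .
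\end{equation}
Taking $w=Z$ and using \eqref{products}, we get $cq=0$ and $2\lambda=-ca$. The trace of \eqref{polar} then becomes
\[
2\la P,\bar P\ra=-(m-2)\,ca .
\]

If $c>0$, then $q=0$, so $\la Z_1,\bar Z_1\ra=\la P,\bar P\ra<0$. This contradicts Proposition~\ref{dichotomy}. Therefore $c=\lambda=0$, and $Q=0$ gives $P=0$. Thus $Z_1=-q\bar\eta$. Substitute this into \eqref{dZ1} and use the conjugate of \eqref{deta}. The coefficient of $\bar\omega$ in the $W$-component gives $q\bar Z=bZ$. Hence $q=0$, and (2) holds.
\end{proof}

\begin{Proposition}\label{reduction}
Put $r=2$ in case (1) and $r=3$ in case (2). Then
\[
V=W^\perp\oplus\Span\{\re Z,\im Z\}
\]
is a $G$-invariant spacelike subspace of dimension $r+p+1$. The orbit $Gu$ of the unit vector $u=\re Z/|\re Z|$ has dimension $r$, and $f$ is locally M\"obius equivalent to the cone over it.
\end{Proposition}
\begin{proof}
The signature and dimension of $V$ follow from $a>0$. Its invariance follows from \eqref{dnu}, \eqref{deta}, \eqref{dZ} and Proposition~\ref{closing}. In both cases $\re Z\perp\im Z$. As $Y\in W$ and $\la Y,Z\ra=1$, the projection of $Y$ to $V$ is a positive multiple of $u$. So $Y$ is proportional to $\phi+u$, where $\phi$ lies in the unit hyperboloid $\mathbb H^{m-r}\subset V^\perp$.

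It follows that the $m$-dimensional orbit $G[Y]$ is contained in $\mathbb H^{m-r}\times Gu$. By \eqref{dZ}, $\fg u\subset\Span\{\re\eta,\im\eta,\im Z\}$, so $\dim Gu\le r$. Hence $\dim Gu=r$ and $G[Y]$ is open in the product. By \eqref{cone}, this product is the cone over $Gu$.
\end{proof}

\section{Proof of the main theorem}

By Proposition~\ref{reduction}, it remains to identify the orbit $Gu$ near $u$.

\medskip
\noindent\textbf{Case (A).}
Here $Z_1\ne0$, so (1) holds and $u=Z$. From $d\omega=0$ we get $\alpha=\beta$, and then $\gamma=0$ gives $\alpha=\beta=0$. The subalgebra $\fk$ contains $[\fg,\fg]$, so it is an ideal. It annihilates $u$, and hence the linear span $V_0$ of $Gu$.

Choose $X_1,X_2\in\fg$ with $\omega(X_1)=1/2$ and $\omega(X_2)=i/2$. They commute on $V_0$, and $Gu=\{e^{xX_1+yX_2}u\}$. Put $F=X_1+iX_2$, so that $\omega(F)=0$ and $\bar\omega(F)=1$. Then \eqref{dZ} and \eqref{deta} give
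\[
Fu=-\eta,\qquad F^2u=\xi,\qquad (X_1^2+X_2^2)u=\bar FFu=-u .
\]
Write $u=\sum u_j$ as the sum of its nonzero components in the real joint eigenspaces of the commuting skew maps $X_1,X_2$. By the last equation, on the $j$-th of these spaces
\[
X_1=\cos\vartheta_j\,I_j,\qquad X_2=\sin\vartheta_j\,I_j,
\]
where $I_j$ is an orthogonal complex structure and the $\vartheta_j$ are distinct modulo $\pi$. So the orbit has the form in Example~\ref{exC}, with $r_j=|u_j|$. The equations $\la u,u\ra=1$ and $\la\eta,\eta\ra=\la\xi,\xi\ra=0$ are exactly \eqref{clifford}. This is (ii).

\medskip
In case (B), let $S$ be the image of $SU(2)$ with Lie algebra $\fs$. Note that $U\subset V_\CC$, and that $\xi,\eta,Z$ are nonzero vectors of consecutive weights in $U$. We order the weights so that $E$ raises them.

\medskip
\noindent\textbf{Case (B) with (1).}
Since $\gamma=0$, the real vector $Z$ has weight zero. It generates $U$, so $U=\bar U$ is the complexification of a copy of $\Hk$ in $V$. As $\xi$ lies two steps below weight zero, $k\ge2$. Thus $Su$ is a Veronese surface, and it is open in $Gu$ because both have dimension two. This is (i).

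\medskip
\noindent\textbf{Case (B) with (2).}
Now $EZ=0$, so $Z$ is a highest weight vector of $U$, and $\dim U\ge3$. In particular $SZ$ contains all multiples of $Z$ by scalars of modulus one. The tangent space $\fs u=\Span\{\re\eta,\im\eta,\im Z\}$ has dimension three, so $Su$ is open in $Gu$.

If $U$ is isotropic, then $|\re v|^2=\frac12\la v,\bar v\ra$ for $v\in U$. So $\re:U\to V$ is an equivariant homothety onto its image, and $Su$ is the Hopf lift of a Veronese curve. This is (iii).

If $U$ is not isotropic, it carries a nonzero invariant symmetric bilinear form. Hence $U\cong\Hk\otimes\CC$ for some $k$, and its line of weight zero is not isotropic. The vectors $Z,\eta,\xi$ are isotropic and have weights $k,k-1,k-2$, so $k\ge3$.

Write an equivariant isomorphism $\Hk\otimes\CC\to U$ as $\iota=\iota_1-i\iota_2$, with real equivariant maps $\iota_1,\iota_2:\Hk\to V$. By Schur's lemma,
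\[
\la\iota_jv,\iota_lw\ra=c_{jl}\;v\cdot w,\qquad v,w\in\Hk,
\]
for a positive semidefinite symmetric $2\times2$ matrix $(c_{jl})$. Multiplying $\iota$ by a nonzero complex number rotates and rescales the pair $(\iota_1,\iota_2)$. We may therefore assume
\[
(c_{jl})=\mathrm{diag}(\cos^2t,\sin^2t),\qquad 0\le t\le\pi/4,
\]
and $t\ne\pi/4$ because $U$ is not isotropic. The orbit $SZ$ contains a positive multiple of the highest weight vector $\iota(h'+ih'')$, whose real part is $\iota_1h'+\iota_2h''$. Hence $Su$ is congruent to $M_{k,t}$. This is (v), and Theorem~\ref{main} is proved. \qed

\end{document}
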